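\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{mathptmx}
\usepackage{framed}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\numberwithin{df}{section}

\newcommand{\PCSP}{\operatorname{PCSP}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Part}{\operatorname{Part}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Z}{\mathbb Z}

\title{Rounding Promise CSPs along a Lattice Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a promise CSP, one is given constraints that can be satisfied in a strict form and must find an assignment satisfying them in a weaker form. Brakensiek and Guruswami proved that this takes polynomial time whenever the problem has a family of regional-periodic polymorphisms, given an oracle that names the region containing a point. Their algorithm solves linear programs over rings such as $\Z[\sqrt2]$ and linear equations over a finite ring, and their analysis reconciles the solutions one constraint at a time. The later BLP+Affine algorithm has a shorter analysis, but it does not find an assignment.

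\smallskip
We give a short proof of the whole theorem, search included. We compute two integer vectors $z$ and $d$ such that the line $z+td$ stays in the Basic LP polytope for an interval of values of $t$. The algorithm reads regions off this line and residues off $z$. The analysis feeds the weights $Lz+M\lfloor tL/M\rfloor d$ to a polymorphism of large arity $L$, where $M$ is the period. We use only rational linear programming and linear equations over the integers.
\end{abstract}

\section{Introduction}\label{sec:intro}

The complexity of a constraint satisfaction problem (CSP) is governed by its \emph{polymorphisms}, the operations that combine several solutions into another one. Over a finite domain, a suitably non-trivial polymorphism gives a polynomial-time algorithm, and the problem is NP-complete in the absence of one~\cite{Bul17,Zhu17}. For CSPs it also does not matter whether we want to detect a solution or to exhibit one. This paper concerns a wider class of problems, for which that equivalence is not known.

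\subsection{Promise CSPs and Polymorphisms}

In a \emph{promise CSP}~\cite{AGH17,BG18}, each constraint has a strict form $P$ and a weak form $Q$, and a polymorphism turns tuples of $P$ into a tuple of $Q$. The \emph{search} problem is to satisfy the weak constraints, given that the strict ones are satisfiable. The \emph{decision} problem only asks us to tell such instances from those whose weak constraints are unsatisfiable.

Brakensiek and Guruswami~\cite{BG19} solved both problems for promise CSPs with \emph{regional-periodic} polymorphisms. Such a function splits its input into $b$ blocks. The relative Hamming weights of the blocks select a region of $[0,1]^b$, and within each region the function is periodic in the weights. Their proof has four components:
\begin{enumerate}
\item an algorithm for linear programming over dense subrings of $\mathbb R$, which keeps the LP solution off the boundaries of the regions (their regional theorems assume such an algorithm, and their Section~4 constructs it);
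\item a separate linear system over a finite ring, which supplies the residues;
\item for each constraint, a construction of integer weights that approximate the first solution, are congruent to the second, and add up to the arity;
\item a formalism of ``homomorphic sandwiches'' that turns these local statements into an algorithm.
\end{enumerate}

Brakensiek, Guruswami, Wrochna and \v{Z}ivn\'y~\cite{BGWZ20} then showed that their BLP+Affine algorithm solves the decision problem given any block-symmetric polymorphisms with arbitrarily large blocks. As they point out, this does not solve the search problem. Indeed, Larrauri~\cite{Lar25} proved that rounding the output of BLP+Affine can be as hard as any problem in TFNP. To our knowledge, the original argument has remained the only proof of the full theorem of~\cite{BG19}.

\subsection{Our results}

We prove that theorem without any of the four components.

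\begin{thm}[Informal version of Theorem~\ref{thm:main}]\label{thm:inf}
Suppose that a promise CSP has regional-periodic polymorphisms with fixed regions, fixed periodic patterns, and arbitrarily large blocks. Then its search and decision problems can be solved in polynomial time, given an oracle for the regions. If there is one block and the regions are intervals with rational endpoints, no oracle is needed.
\end{thm}

The hypotheses we need are slightly weaker than the original ones. The polymorphisms may take arbitrary values at the corners of the cube, and instead of solving linear programs over a ring we only have to find one ring element in a given interval. The six tractability theorems of~\cite{BG19} (Theorems 5.1--5.3, 6.1, 6.2 and 7.1) are all special cases of Theorems~\ref{thm:thr}, \ref{thm:main} and~\ref{thm:large} below.

\smallskip\noindent\textbf{Relation to Earlier Proofs.}
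The closest argument is that of~\cite{BGWZ20}. We start from the same two vectors: an LP solution $y$ of maximal support, and an integer solution $z$ supported within the support of $y$. If only a yes/no answer is wanted, our proof is essentially theirs, and we claim no gain there. Their weights for arity $L$ can be written as $Lz+\lfloor L/\ell\rfloor\,\ell(y-z)$, where $\ell$ is the common denominator of $y$. After division by $L$ these converge to $y$, which may lie on a boundary, and their residues vary with $\lfloor L/\ell\rfloor$. So the resulting assignment depends on a huge arity that the algorithm does not know.

Our contribution is a different coefficient for $y-z$. We aim at a nearby point of the line through $y$ and $z$, and we move only in multiples of the period. The assignment then stops depending on $L$ and can be written down directly.

The idea of avoiding boundaries by arithmetic means is due to~\cite{BG19}. Both that paper and Abdi, Cornu\'ejols, Guenin and Tun\c{c}el~\cite{ACGT23} reach a ring point of a polyhedron by moving along an integer basis of its affine hull. Here one direction suffices.

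\smallskip\noindent\textbf{Linear Programming Result.}
The same line gives a short proof that linear programs can be solved over $\Z[\sqrt q]$ in polynomial time, which is Theorem~1.2 of~\cite{BG19}. Our main proof does not need this, so it appears in Appendix~\ref{app:lp}.

\subsection{Overview of ideas for a special case}

Consider an example from~\cite{BG19}. For infinitely many odd $L$ there is a polymorphism $f_L$ that equals parity on inputs of Hamming weight below $L/2$, and equals $1$ on the rest.

Write the Basic LP as $Gx=c$, $x\ge0$. Discard the unknowns that vanish in every solution, and find a positive rational solution $y$ and an integer solution $z$, whose entries may be negative. Choose $N$ so that $d=N(y-z)$ is integral. The line $z+td$ passes through $y$ at $t=1/N$. If $N$ is large, the point $x$ at $t=2/(2N+1)$ is still positive. Its coordinates have odd denominators, so none equals $1/2$. Let $x_v$ and $z_v$ be the coordinates that stand for ``$v$ is true.'' We assign $1$ to the variable $v$ if $x_v>1/2$, and $z_v\bmod 2$ otherwise.

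To see why this works, take a huge odd $L$ and an even integer $T$ within $2$ of $tL$. The integer vector $w=Lz+Td$ satisfies $Gw=Lc$, is close to $Lx$, and agrees with $z$ modulo $2$. Thus $w$ lists $L$ satisfying tuples for every constraint, in such a way that each variable $v$ is true exactly $w_v$ times wherever it occurs. Applying $f_L$ to these lists gives precisely our assignment, which therefore satisfies the weak constraints.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and recalls how a polymorphism acts on LP solutions. Section~\ref{sec:line} constructs the line. Section~\ref{sec:thr} treats threshold-periodic polymorphisms as a warm-up, Section~\ref{sec:reg} proves the main theorem, and Section~\ref{sec:large} covers larger domains. The main proof consists of Lemmas~\ref{lem:stack}, \ref{lem:line} and~\ref{lem:weights} and the proof of Theorem~\ref{thm:main}.

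\section{Preliminaries}\label{sec:prelim}

\subsection{Promise Constraint Satisfaction}

Fix finite sets $D$ and $E$. A \emph{promise template} $\Gamma$ is a finite list of pairs of relations $P\subseteq D^m$, $Q\subseteq E^m$, where $m\ge1$ may depend on the pair, such that some map $D\to E$ sends every $P$ into its $Q$. An \emph{instance} $\Psi$ has a finite set $V$ of variables and a list of constraints. A constraint $C$ is a pair $(P_C,Q_C)$ from $\Gamma$ together with a tuple $(v_{C,1},\dots,v_{C,m})$ of variables. We write $\Psi_P$ for the CSP instance that uses the relations $P_C$, and $\Psi_Q$ for the one that uses the $Q_C$.

The problem Search-$\PCSP(\Gamma)$ is to find an assignment $V\to E$ satisfying $\Psi_Q$, given that $\Psi_P$ is satisfiable. The problem $\PCSP(\Gamma)$ is to accept if $\Psi_P$ is satisfiable and reject if $\Psi_Q$ is not. The template is fixed and is not part of the input.

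A function $f:D^L\to E$ is a \emph{polymorphism}, written $f\in\Pol(\Gamma)$, if for each pair $(P,Q)$ and each matrix with $L$ rows from $P$, applying $f$ to the columns gives a tuple of $Q$. When the coordinates of $f$ are partitioned into $b$ blocks, $\Ham_{j,a}(X)$ denotes the number of entries of $X$ in block $j$ that equal $a$. For $D=\{0,1\}$ we abbreviate $\Ham_{j,1}$ to $\Ham_j$, or to $\Ham$ if $b=1$.

\subsection{Basic LP Relaxation}

The \emph{Basic LP} of $\Psi$ has an unknown $x(v,a)$ for each $v\in V$ and $a\in D$, and an unknown $x(C,p)$ for each constraint $C$ and $p\in P_C$. Its equations are
\begin{equation}\label{eq:blp}
\sum_{a\in D}x(v,a)=1,\qquad\qquad \sum_{p\in P_C:\ p_i=a}x(C,p)=x(v_{C,i},a),
\end{equation}
for all $v$, and for all $C$, $i$ and $a$, respectively. We write them as $Gx=c$. An \emph{$L$-fold solution} is a nonnegative integer vector $w$ with $Gw=Lc$ (compare~\cite{Zhu25}). The indicator vector of an assignment satisfying $\Psi_P$ is a $1$-fold solution. The next lemma is standard; see~\cite{KOTYZ12,BGWZ20}.

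\begin{lem}\label{lem:stack}
Let $f\in\Pol(\Gamma)$ have blocks of sizes $L_1,\dots,L_b$, and let $w^j$ be an $L_j$-fold solution for each $j$. Let $\sigma:V\to E$. Suppose that for every $v\in V$ we have $f(X)=\sigma(v)$ whenever $\Ham_{j,a}(X)=w^j(v,a)$ for all $j$ and $a$. Then $\sigma$ satisfies $\Psi_Q$.
\end{lem}

\begin{proof}
Fix a constraint $C$. By~\eqref{eq:blp}, $\sum_p w^j(C,p)=L_j$, so we can form a matrix whose $j$th block of rows has $w^j(C,p)$ copies of each $p\in P_C$. Again by~\eqref{eq:blp}, column $i$ has $w^j(v_{C,i},a)$ entries equal to $a$ in block $j$, so $f$ maps it to $\sigma(v_{C,i})$. Since $f$ is a polymorphism, these values form a tuple of $Q_C$.
\end{proof}

We use two classical results, both of which are proved in~\cite{Sch86}. First, in polynomial time one can decide whether a rational linear program has an optimal solution, and find a rational one if so~\cite{Kha79}. Second, in polynomial time one can decide whether a system of linear equations with integer coefficients has an integer solution, and find one if so~\cite{KB79}.

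\section{Relaxing Promise CSPs with a Lattice Line}\label{sec:line}

Let $Gx=c$ be any system with integer coefficients. Call an unknown \emph{live} if it is positive in some nonnegative real solution, and \emph{dead} otherwise. For a positive integer $N$, let $I_N=\bigl[\frac1{N+1},\frac1N\bigr]$.

\begin{df}
A \emph{lattice line} for $Gx=c$ is a triple $(z,d,N)$, where $z$ and $d$ are integer vectors that vanish on the dead unknowns, $Gz=c$, $Gd=0$, and $z+td$ is positive on every live unknown for every $t\in I_N$.
\end{df}

\begin{lem}\label{lem:line}
There is a polynomial-time algorithm that outputs a lattice line if $Gx=c$ has an integer solution vanishing on the dead unknowns, and rejects otherwise. In particular, it finds a lattice line for the Basic LP whenever $\Psi_P$ is satisfiable.
\end{lem}

\begin{proof}
For each unknown $x_i$, maximize $\min(x_i,1)$ over the nonnegative solutions by linear programming. This identifies the live unknowns, and gives for each of them a nonnegative rational solution in which it is positive. Let $y$ be the average of these solutions, and delete the dead unknowns, so that $y>0$. Find an integer solution $z$ of the remaining system, and reject if there is none. (If no unknown is live, all the vectors are empty.)

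Let $N$ be $1+\|z\|_\infty$ times the common denominator of $y$. Then $Ny$ is integral and $Ny+z>0$. Put $d=N(y-z)$, so that $Gd=0$. At the two ends of $I_N$, the vector $z+td$ equals $(Ny+z)/(N+1)$ and $y$. Both are positive, and hence so is everything between them.

For the last claim, a $1$-fold solution is integral, and it vanishes on the dead unknowns because it is nonnegative.
\end{proof}

The next lemma is used only in the analysis. It approximates any point of the segment by $L$-fold solutions whose residues do not depend on the point.

\begin{lem}\label{lem:weights}
Let $(z,d,N)$ be a lattice line for the Basic LP, let $t\in I_N$ be real, and put $x=z+td$. For a fixed positive integer $M$, the vectors
\[
w_L=Lz+M\Bigl\lfloor\frac{tL}{M}\Bigr\rfloor d\qquad(L=1,2,\dots)
\]
have the following properties.
\begin{enumerate}
\item[(a)] $w_L\equiv Lz\pmod M$.
\item[(b)] $w_L/L\to x$ as $L\to\infty$. If $x(v,a)\in\{0,1\}$, then $w_L(v,a)/L=x(v,a)$ for every $L$.
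\item[(c)] $w_L$ is an $L$-fold solution for all sufficiently large $L$.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficient of $d$ is a multiple of $M$ within $M$ of $tL$, which gives (a) and the limit in (b). The vector $w_L$ is integral, satisfies $Gw_L=Lc$, and vanishes on the dead unknowns. On the live ones it is eventually positive, because $x$ is. This gives (c). Finally, if $x(v,a)=0$ then this unknown is dead, so $w_L(v,a)=0$. If $x(v,a)=1$ then the other unknowns of $v$ are dead, so $w_L(v,a)=L$.
\end{proof}

\section{Threshold-Periodic Polymorphisms}\label{sec:thr}

Let $D=\{0,1\}$ and fix rationals $0=\tau_0<\tau_1<\dots<\tau_k=1$. Define $\ind(0)=0$, $\ind(1)=k+1$, and $\ind(\xi)=i$ for $\tau_{i-1}<\xi<\tau_i$.

\begin{df}
Fix a positive integer $M$ and maps $\eta_0,\dots,\eta_{k+1}:\Z/M\Z\to E$. A function $f:\{0,1\}^L\to E$ is \emph{threshold-periodic} with these parameters if $f(X)=\eta_i(\Ham(X)\bmod M)$ whenever $i=\ind(\Ham(X)/L)$ is defined.
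\end{df}

In~\cite{BG19} each interval has its own modulus, and we may take $M$ to be their product. That paper also requires $\eta_0=\eta_1$ and $\eta_{k+1}=\eta_k$, except for pure threshold functions, which are the case $M=1$.

\begin{thm}\label{thm:thr}
If $\Pol(\Gamma)$ contains threshold-periodic functions of infinitely many arities, all with the same parameters, then Search-$\PCSP(\Gamma)$ and $\PCSP(\Gamma)$ are solvable in polynomial time.
\end{thm}

\begin{proof}
Infinitely many of the arities have the same residue $r$ modulo $M$. Let $s$ be a common denominator of the $\tau_i$. The algorithm computes a lattice line by Lemma~\ref{lem:line}, rejecting if there is none. It sets $t=s/(sN+1)\in I_N$ and $\xi_v=z(v,1)+t\,d(v,1)\in[0,1]$. The denominator of $\xi_v$ is coprime to $s$, so $\xi_v$ is none of $\tau_1,\dots,\tau_{k-1}$. The algorithm accepts and outputs
\[
\sigma(v)=\eta_{\ind(\xi_v)}\bigl(r\,z(v,1)\bmod M\bigr).
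\]
Take one of the given polymorphisms $f$, with sufficiently large arity $L\equiv r\pmod M$. By Lemma~\ref{lem:weights}, $w_L$ is an $L$-fold solution, and for every $v$ we have $\ind(w_L(v,1)/L)=\ind(\xi_v)$ and $w_L(v,1)\equiv r\,z(v,1)\pmod M$. So $f$ equals $\sigma(v)$ on all inputs of weight $w_L(v,1)$, and $\sigma$ satisfies $\Psi_Q$ by Lemma~\ref{lem:stack}.
\end{proof}

\section{Regional Boolean Polymorphisms}\label{sec:reg}

\subsection{Regional-periodic Polymorphisms}

We keep $D=\{0,1\}$ and recall the definitions of~\cite{BG19}. Let $A_1,\dots,A_b$ be dense subrings of $\mathbb R$ containing $1$, let $\mathfrak A=(A_1\times\dots\times A_b)\cap[0,1]^b$, and let $S$ be a finite set. The points of $\{0,1\}^b$ are called \emph{corners}.

\begin{df}\label{df:part}
A map $\Part:\mathfrak A\to S$ is an \emph{integer open partition} if it is locally constant at every point of $\mathfrak A$ that is not a corner. A corner $\xi$ \emph{lies in region} $\Part(\xi)$. Any other point of $[0,1]^b$ \emph{lies in region} $k$ if it has an open neighborhood $U$ such that $\Part$ equals $k$ throughout $U\cap\mathfrak A$.
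\end{df}

Since $\mathfrak A$ is dense in the cube, a point lies in at most one region.

\begin{df}\label{df:regper}
Fix an integer open partition $\Part$ and, for each $k\in S$, an ideal $J_k\subseteq\Z^b$ of finite index and a map $\eta_k:\Z^b/J_k\to E$. A function $f$ with blocks of sizes $L_1,\dots,L_b$ is \emph{regional-periodic} with these parameters if, for every input $X$, the point $(\Ham_j(X)/L_j)_{j\le b}$ lies in some region $k$ and
\[
f(X)=\eta_k\bigl((\Ham_j(X))_{j\le b}\bmod J_k\bigr).
\]
\end{df}

We ask little of the rings.

\begin{df}
A dense subring $A\subseteq\mathbb R$, with an encoding of its elements, is \emph{effectively dense} if two tasks take polynomial time: finding some $t\in A\cap I_N$, given $N$ in binary, and computing $m+tn$, given $t\in A$ and integers $m,n$.
\end{df}

The rings in~\cite{BG19} are assumed to be \emph{LP-solvable}: integers can be encoded and arithmetic can be done in polynomial time, and so can finding a solution over $A$ to a system of integer linear inequalities that has one. A dense LP-solvable ring is effectively dense, since we can solve the system $Nt\le1\le(N+1)t$ in the single unknown $t$. The rings $\Z[\sqrt q]$ are also easy to check directly (Proposition~\ref{prop:sqrt}).

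\subsection{The algorithm and analysis}

\begin{thm}\label{thm:main}
Let $A_1,\dots,A_b$ be effectively dense, for instance dense and LP-solvable, and fix parameters as in Definition~\ref{df:regper}. Suppose that for every $\ell$, $\Pol(\Gamma)$ contains a regional-periodic function with these parameters whose blocks all have size at least $\ell$. Then Search-$\PCSP(\Gamma)$ and $\PCSP(\Gamma)$ are solvable in polynomial time with an oracle for $\Part$.
\end{thm}

Theorem~6.2 of~\cite{BG19} is the case in which $\Part$ is locally constant at the corners too. Their Theorem~6.1 is the case in which every $\eta_k$ is constant.

\begin{proof}
Let $M$ be the product of the indices of the $J_k$, so that $M\Z^b\subseteq J_k$ for all $k$. Take a sequence of the given polymorphisms in which all block sizes tend to infinity. Passing to a subsequence, we may assume that $L_j\equiv r_j\pmod M$ for fixed integers $r_1,\dots,r_b$. These constants are built into the algorithm.

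\begin{framed}
\begin{enumerate}
\item Compute a lattice line $(z,d,N)$ for the Basic LP of $\Psi$. \textbf{Reject} if there is none.
\item For each $j\le b$, find $t_j\in A_j\cap I_N$.
\item For each variable $v$, compute
\[
\xi_v=\bigl(z(v,1)+t_j\,d(v,1)\bigr)_{j\le b},\qquad k=\Part(\xi_v),\qquad
\sigma(v)=\eta_k\bigl((r_j\,z(v,1))_{j\le b}\bmod J_k\bigr).
\]
\textbf{Accept} and output $\sigma$.
\end{enumerate}
\centering\textbf{Algorithm \thesection.1.} Rounding along a lattice line.
\end{framed}

Each $z+t_jd$ is a nonnegative solution of~\eqref{eq:blp} with entries in $A_j$, so $\xi_v\in\mathfrak A$ and the oracle queries are legitimate. By Lemma~\ref{lem:line}, the algorithm runs in polynomial time and does not reject when $\Psi_P$ is satisfiable. It remains to show that any output $\sigma$ satisfies $\Psi_Q$.

Take a polymorphism $f$ from the sequence, with block sizes $L_1,\dots,L_b$. Let $w^j$ be the vector of Lemma~\ref{lem:weights} for $t=t_j$ and $L=L_j$, and put $\pi_v=(w^j(v,1)/L_j)_{j\le b}$. If $f$ is far enough along the sequence, then each $w^j$ is an $L_j$-fold solution by (c), and each of the finitely many points $\pi_v$ lies in region $\Part(\xi_v)$ by (b). Indeed, if $\xi_v$ is a corner then $\pi_v=\xi_v$. Otherwise $\xi_v$ has an open neighborhood $U$, containing no corner, such that $\Part$ is constant on $U\cap\mathfrak A$, and $\pi_v$ is eventually in $U$.

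By (a), $w^j(v,1)\equiv r_j\,z(v,1)\pmod M$ for all $j$. Hence $f(X)=\sigma(v)$ for every $X$ with block weights $\Ham_j(X)=w^j(v,1)$. By Lemma~\ref{lem:stack}, $\sigma$ satisfies $\Psi_Q$.
\end{proof}

\section{Extending to Larger Domains}\label{sec:large}

Now let $D$ be any finite set and let $\Delta\subseteq\mathbb R^D$ be the simplex of probability vectors. Replace the cube by $\Delta^b$, and $\mathfrak A$ by its dense subset $\prod_j(A_j^D\cap\Delta)$. The corners are the points whose coordinates are all $0$ or $1$. Definitions~\ref{df:part} and~\ref{df:regper} carry over, with the $J_k$ now ideals of $(\Z^D)^b$. The region of an input $X$ is that of the point $(\Ham_{j,a}(X)/L_j)_{j,a}$, and $\eta_k$ is applied to $(\Ham_{j,a}(X))_{j,a}$ modulo $J_k$. The simplex polymorphisms of~\cite[Section~7]{BG19} are the case $b=1$, with their partition restricted to $\Delta$.

\begin{thm}\label{thm:large}
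With these definitions, Theorem~\ref{thm:main} holds for every finite domain $D$.
\end{thm}

\begin{proof}
Choose $M$ and the $r_j$ as before. In Step~3 of the algorithm, use all $a\in D$ instead of only $a=1$:
\[
\xi_v=\bigl(z(v,a)+t_j\,d(v,a)\bigr)_{j,a}\in\mathfrak A,\qquad k=\Part(\xi_v),\qquad
\sigma(v)=\eta_k\bigl((r_j\,z(v,a))_{j,a}\bmod J_k\bigr).
\]
Lemmas~\ref{lem:stack}, \ref{lem:line} and~\ref{lem:weights} were proved for every $D$. So, far along the sequence, each $w^j$ is an $L_j$-fold solution, the point $(w^j(v,a)/L_j)_{j,a}$ lies in region $\Part(\xi_v)$ by the same two cases as before, and $w^j(v,a)\equiv r_j\,z(v,a)\pmod M$. Lemma~\ref{lem:stack} shows that $\sigma$ satisfies $\Psi_Q$.
\end{proof}

\section{Conclusions}

For regional-periodic polymorphisms, the two vectors computed by BLP+Affine already contain a solution to the search problem. Extracting it takes one scalar per block and one oracle query per variable. The structure of the polymorphisms enters at just one place: their values on the weights of Lemma~\ref{lem:weights} settle down to a limit that we can compute. An arbitrary family of symmetric polymorphisms need not come with such a limit, and our argument leaves open the question from~\cite{BGWZ20} of solving the search problem in that generality.

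\appendix

\section{Application to \texorpdfstring{$\Z[\sqrt q]$}{Z[sqrt(q)]}}\label{app:lp}

Fix a non-square positive integer $q$, and encode $m+n\sqrt q$ by the integers $m$ and $n$. Arithmetic takes polynomial time. So do comparisons, since the sign of $m+n\sqrt q$ is determined by the signs of $m$, $n$ and $m^2-qn^2$.

\begin{prop}\label{prop:sqrt}
The ring $\Z[\sqrt q]$ is effectively dense.
\end{prop}

\begin{proof}
Let $\theta\in\Z[\sqrt q]\cap(0,1/2)$ be the distance from $\sqrt q$ to the nearest integer. Its powers tend to $0$, so the ring is dense. Given $N$, let $\delta$ be the first power of $\theta$ that is at most the length $1/(N(N+1))$ of $I_N$. The exponent is $O(\log(N+1))$. The largest integer multiple of $\delta$ not exceeding $1/N$ lies in $I_N$. The multiplier is at most $(N+1)/\theta$, so binary search finds it in polynomial time.
\end{proof}

\begin{thm}[{\cite[Theorem~1.2]{BG19}}]
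In polynomial time one can decide whether a system of linear inequalities with rational coefficients has a solution over $\Z[\sqrt q]$, and find one if so.
\end{thm}

\begin{proof}
Clear denominators, write each unknown as a difference of two nonnegative ones, and add slack variables. We must now find a nonnegative solution over $\Z[\sqrt q]$ of an integer system $Gx=c$. Suppose that $x'+x''\sqrt q$ is such a solution, with $x'$ and $x''$ integral. Since $\sqrt q$ is irrational, $Gx'=c$ and $x'$ vanishes on the dead unknowns (this observation appears in~\cite{BGWZ20}). So Lemma~\ref{lem:line} finds a lattice line. Conversely, given a lattice line, $z+td$ is a solution of the required kind for the $t\in I_N$ supplied by Proposition~\ref{prop:sqrt}.
\end{proof}

\end{document}
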